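\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ver}{Ver}

\begin{document}

\title{On the $2$-part of the class fields generated by complex multiplication at a finite level}
\author{Claude}
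\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a CM-field of degree $2N$, and let $\cM_{K,b}$ be its abelian extension given by the moduli and the $b$-torsion points of polarized abelian varieties of CM-type. Oishi-Tomiyasu showed that the subgroup of the ray class group fixing $\cM_{K,b}$ agrees with a Verlagerung from the real subfield, up to a quotient killed by $2^{N-1+N_0}$, where $1\le N_0\le N$.

Our first theorem replaces this number by $2$ for $b\ge3$, by $4$ for $b=2$, and by $2w$ for $b=1$, where $w$ is the number of roots of unity of $2$-power order in the Galois closure of $K$. The second describes the quotient, for every $b$, by local groups and roots of unity. The third shows that the bound is attained for every $b$ and every $w$. In particular, no absolute bound exists for $b=1$. When the polarizations are forgotten, the best bound in terms of $N_0$ is $2^{N_0}$.
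\end{abstract}

\section*{Introduction}

Let $K$ be a CM-field of degree $2N$ with maximal real subfield $K_0$. The theory of Shimura and Taniyama \cite{ST} attaches abelian extensions of $K$ to the abelian varieties of CM-type whose reflex fields lie in $K$. The size of these extensions was studied by Shimura \cite{Sh62} and Ovseevich \cite{Ov}. For a primitive quartic $K$, Shimura's result as refined by Streng says that complex multiplication and the ray class field of $K_0$ together give the ray class field of $K$ up to exponent $2$ (\cite[Theorem I.10.3]{St}; see also \cite{As}). Wei determined the field given by complex multiplication alone when all torsion points are used. It is the fixed field of $\Ver(\Gal(K_0^{ab}/K_0\Q^{ab}))$ (\cite{Wei}; see \cite[\S14]{Mi}).

The question at a finite level $b$ was taken up by Oishi-Tomiyasu \cite{OT}. Let $\cM_{K,b}$ be the field given by the moduli and the $b$-torsion points, and put
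\[
P_b=\Gal(K_{(b)}/\cM_{K,b}),\qquad J_b=\Ver\bigl(\Gal(K_{0,(b)}/K_0\Q_{(b)})\bigr),
\]
where the index $(b)$ denotes the narrow ray class field. By \cite[Theorem 2.1]{OT}, there is a group between $J_b$ and $P_b$ for which the upper quotient is killed by $2^{N-1}$ and the lower one by $2^{N_0}$. Here $2^{N_0}$ is the greatest common divisor of the degrees of the reflex fields of $K$. For a generic $K$ this bounds the exponent of $P_b/J_b$ by $2^{2N-1}$. We know of no later improvement.

Our first theorem (\ref{thm:bound}) states that $P_b/J_b$ is killed by $2w_b$, where $w_b=1$ for $b\ge3$, $w_2=2$, and $w_1\le 8N$ is the number of roots of unity of $2$-power order in the Galois closure of $K$. The second theorem (\ref{thm:structure}) describes $P_b/J_b$ by an exact sequence in which neither class groups nor fundamental units occur. For $b\ge3$ it is a formula of the kind met in genus theory, and it gives an effective form of Wei's theorem.

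The third theorem (\ref{thm:sharp}) states that the exponent $2w_b$ occurs for every $b$ and every possible value of $w_b$. So there are CM-fields having ideal classes which fix all the moduli, and whose order modulo the classes from $K_0$ is arbitrarily large. This cannot happen among the fields with solvable Galois group (Proposition \ref{prop:solvable}).

The proof in \cite{OT} works with the kernel $Q_b$ of the half norm maps between ray class groups, where the condition coming from the polarization is not imposed. This group contains $P_b$ and may be larger, so we treat it as well. We show that $Q_b/J_b$ is killed by $2^{N_0}$; that is, the factor $2^{N-1}$ can be removed altogether. The fourth theorem (\ref{thm:sharpQ}) shows that this is best possible for every $N_0$, and within a factor $2$ of the truth for every single $K$.

We do not determine how fast the largest exponent at $b=1$ grows with $N$. We only show that it is unbounded and at most $16N$.

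Section 1 fixes the notation and proves two lemmas. Sections 2 to 5 contain one theorem each.

\section{Half norm maps modulo $b$}

In this section, the Galois groups of the Introduction are written in terms of ideles, and half norms for neighbouring CM-types are compared.

\subsection{Basic notations}

Number fields are taken inside $\mathbb C$, and $\zeta_n$ is a primitive $n$-th root of unity. Let $L$ be the Galois closure of $K$, and put $G=\Gal(L/\Q)$, $H=\Gal(L/K)$. The complex conjugation $\iota:x\mapsto\bar x$ is central in $G$. We identify the embeddings of $K$ with $G/H$.

Let $\cC$ be the set of the $2^N$ CM-types of $K$. The stabilizer of $\Phi\in\cC$ in $G$ is denoted by $H^*(\Phi)$. Its fixed field $K^*(\Phi)$ is the reflex field, with maximal real subfield $K_0^*(\Phi)$. The degree $n_\Phi$ of $K^*(\Phi)$ is the length of the orbit of $\Phi$. The lengths of the orbits are even and add up to $2^N$. Hence their greatest common divisor is $2^{N_0}$ with $1\le N_0\le N$, as noted in \cite{OT}.

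Fix a natural number $b$. For a number field $E$, let $\I_E$ be the group of \emph{finite} ideles, and $\cO_{E,p}=\cO_E\otimes\Z_p$. Let $U_{E,p}$ be the group of units of $\cO_{E,p}$ congruent to $1$ modulo $b$, and put
\[
U_E=\prod_pU_{E,p},\qquad A_E=\I_E/U_E=\bigoplus_pA_{E,p}.
\]
The image of an idele or a number $x$ in $A_E$ is written $[x]$. For $E\subset E'$ we have $U_{E'}\cap\I_E=U_E$, so $A_E\subset A_{E'}$. If $b=1$, then $A_E$ is the group of fractional ideals. If $b\le2$, then $\I_\Q=\Q^\times U_\Q$.

The half norm $N_\Phi(s)=\prod_{\varphi\in\Phi}\varphi(s)$ maps $A_K$ to $A_{K^*(\Phi)}$. It satisfies $gN_\Phi=N_{g\Phi}$ for $g\in G$, and it equals $N_{K_0/\Q}$ on $A_{K_0}$.

Let $W_b$ be the group of roots of unity $\zeta\in L$ with $[\zeta]=1$, and let $w_b$ be the largest power of $2$ dividing $|W_b|$.

\subsection{The groups given by complex multiplication}

We have $\Gal(K_{(b)}/K)=A_K/[K^\times]$. From now on, subgroups of this Galois group are identified with their inverse images in $A_K$.

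Let $(E,\Psi)$ be a CM-type with reflex field in $K$. Let $X$ be a polarized abelian variety of this type on which the maximal order $\cO_E$ acts. (This is the setting in which $\cM_{K,b}\subset K_{(b)}$.) The field $\cM_{K,b}$ is the composite of $K$ and the fields of moduli of all such $X$, each taken with its $\cO_E$-action, its polarization and its points of order dividing $b$.

Let $\Phi\in\cC$ be induced by the dual type of $(E,\Psi)$; then $K^*(\Phi)\subset E$. We use the main theorem of complex multiplication in the following form (\cite[Main Theorems 1, 2]{ST}, \cite[\S5.5]{Sh71}).
\begin{quote}
An element $s\in A_K$ fixes the field of moduli of $X$ with these structures if and only if $N_\Phi(s)=[\mu]$ for some $\mu\in E^\times$ with $\mu\bar\mu\in\Q$.
\end{quote}
In this case $\mu\bar\mu$ is the absolute norm of the ideal of $s$. Every $\Phi\in\cC$ occurs with $E=K^*(\Phi)$, and this $E$ gives the strongest condition.

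For a $G$-module $M$, call a family $(m_\Phi)_{\Phi\in\cC}$ in $M$ \emph{equivariant} if $gm_\Phi=m_{g\Phi}$ for all $g\in G$. Let $\cT(M)$ be the group of equivariant families for which $m_\Phi\bar m_\Phi$ is independent of $\Phi$. Choosing $\mu$ for one type in each orbit and conjugating, we obtain
\begin{equation}\label{eq:P}
P_b=\{s\in A_K: \text{there is }\mu\in\cT(L^\times)\text{ with }N_\Phi(s)=[\mu_\Phi]\text{ for all }\Phi\}.
\end{equation}

The Verlagerung is induced by the inclusion of ideles. A finite idele of $K_0$ can be completed at infinity to an idele acting trivially on $\Q_{(b)}=\Q(\zeta_b)$ exactly when its norm lies in $\Q^\times U_\Q$. Since $K$ is totally imaginary,
\begin{equation}\label{eq:J}
J_b=[K^\times]\cdot\{x\in A_{K_0}:N_{K_0/\Q}(x)\in[\Q^\times]\}.
\end{equation}
In particular $J_b=[K^\times]A_{K_0}$ for $b\le2$. The two groups in the proof of \cite[Theorem 2.1]{OT} are
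\[
Q_b=\{s\in A_K:N_\Phi(s)\in[K^*(\Phi)^\times]\text{ for all }\Phi\},\qquad H(b)=Q_b\cap[K^\times]A_{K_0}.
\]
Thus $Q_b$ is obtained by allowing any equivariant $\mu$ in (\ref{eq:P}). We have $J_b\subset P_b\subset Q_b$ and $J_b\subset H(b)$.

\begin{lem}\label{lem:roots}
\begin{enumerate}[(a)]
\item If $\alpha\in L^\times$, $[\alpha]=1$ and $\alpha\bar\alpha\in\Q$, then $\alpha\in W_b$.
\item $W_b=\{1\}$ for $b\ge3$, $W_2=\{\pm1\}$, and $w_1\le8N$.
\item An element $x\in A_{K_0}$ lies in $J_b$ only if $N_{K_0/\Q}(x)\in[\Q^\times]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As $\alpha$ is a unit, $\alpha\bar\alpha=1$. All its conjugates then have absolute value $1$, so it is a root of unity.

(b) If $1\ne\zeta\in W_b$, then $(\zeta-1)/b$ is a non-zero algebraic integer. Some conjugate $\zeta'$ therefore satisfies $|\zeta'-1|\ge b$. So $b\le2$, and $\zeta=-1$ if $b=2$. If $w_1\ge4$, then $G$ has a cyclic quotient of order $w_1/4$, and hence an element of that order. This element has a cycle of length $w_1/4$ on $G/H$, so $w_1/4\le2N$.

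(c) We may assume $b\ge3$. Write $x=[\beta]y$ as in (\ref{eq:J}). Then $[\beta/\bar\beta]=1$, so $\beta\in K_0$ by (a) and (b). Now take norms.
\end{proof}

\subsection{On adjacent CM-types}

If $\Phi$ contains the identity embedding $id$, let $\Phi'$ be the type obtained by exchanging $id$ for $\iota$. Let $s\in Q_b$, and take an equivariant family $\mu$ in $L^\times$ with $N_\Phi(s)=[\mu_\Phi]$. For $\Phi\ni id$, put $\lambda_\Phi=\mu_\Phi/\mu_{\Phi'}$. Then
\begin{equation}\label{eq:lambda}
[\lambda_\Phi]=s/\bar s,\qquad h\lambda_\Phi=\lambda_{h\Phi}\quad(h\in H).
\end{equation}
If $\mu\in\cT(L^\times)$, then also $\lambda_\Phi\bar\lambda_\Phi=1$. In that case any two of the $\lambda_\Phi$ differ by an element of $W_b$, by Lemma \ref{lem:roots}.

\begin{lem}\label{lem:minus}
\begin{enumerate}[(a)]
\item If $s\in Q_b$, then $(s/\bar s)^{2^{N_0-1}}\in[K^\times]$.
\item If $s\in P_b$, then $(s/\bar s)^{w_b}\in[K^\times]$.
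\end{enumerate}
\end{lem}

\begin{proof}
(a) The orbit of a type $\Phi$ is stable under $\iota$, so exactly $n_\Phi/2$ of its members $\Psi$ contain $id$. These are permuted by $H$, so the product of their $\lambda_\Psi$ lies in $K$. Hence $(s/\bar s)^{n_\Phi/2}\in[K^\times]$ for every $\Phi$.

(b) The $|W_b|$-th power of $\lambda_\Phi$ is independent of $\Phi$, so it lies in $K$. Hence the order of $s/\bar s$ modulo $[K^\times]$ divides $|W_b|$. By (a) it is a power of $2$.
\end{proof}

\section{A bound for the exponent}

In this section, we bound the exponents of $P_b/J_b$ and $Q_b/J_b$. The idea of studying a class $s$ through $s\bar s$ and $s/\bar s$ goes back to \cite{Sh62}.

\begin{thm}\label{thm:bound}
Let $K$ be any CM-field and $b$ any natural number.
\begin{enumerate}[(i)]
\item $P_b/J_b$ is killed by $2w_b$. In particular, for $b\ge3$,
\[
2\Gal(K_{(b)}/\cM_{K,b})\subset\Ver\bigl(\Gal(K_{0,(b)}/K_0\Q_{(b)})\bigr)\subset\Gal(K_{(b)}/\cM_{K,b}).
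\]
\item $Q_b/H(b)$ is killed by $4w_b$, and $H(b)/J_b$ is killed by $2^{N_0-1}$.
\item $Q_b/J_b$, and hence also $P_b/J_b$, is killed by $2^{N_0}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the identity $s^2=(s\bar s)(s/\bar s)$.

(i) For $s\in P_b$ we have $N_{K_0/\Q}(s\bar s)=[\mu_\Phi\bar\mu_\Phi]\in[\Q^\times]$, so $s\bar s\in J_b$. Lemma \ref{lem:minus}(b) now gives $s^{2w_b}\in J_b$.

(ii) Let $s\in Q_b$. Since $N_\Phi(\bar s)=[\bar\mu_\Phi]$, we have $s\bar s\in H(b)$. The family $(\mu_\Phi/\bar\mu_\Phi)$ shows that $t=s/\bar s$ lies in $P_b$. As $t/\bar t=t^2$, Lemma \ref{lem:minus}(b) gives $t^{2w_b}\in[K^\times]$. Hence $s^{4w_b}\in H(b)$.

For $b\le2$ we have $H(b)=J_b$. Let $b\ge3$, $x\in A_{K_0}\cap Q_b$, and $a=N_{K_0/\Q}(x)$. Then $a=[\mu_\Phi]$ with $\mu_\Phi\in K^*(\Phi)$. So $[\mu_\Phi/\bar\mu_\Phi]=1$, and $\mu_\Phi\in K_0^*(\Phi)$ by Lemma \ref{lem:roots}. Taking the norm from this field, we get $a^{n_\Phi/2}\in[\Q^\times]$ for every $\Phi$. Hence $x^{2^{N_0-1}}\in J_b$.

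(iii) The $2^{N_0-1}$-th powers of $s\bar s$ and $s/\bar s$ lie in $J_b$, by (ii) and Lemma \ref{lem:minus}(a) respectively.
\end{proof}

For solvable $G$ there is an absolute bound at $b=1$ too. We do not claim that its value, or the number $4w_b$ in (ii), is the best one.

\begin{prop}\label{prop:solvable}
If $G$ is solvable, then $P_1/J_1$ is killed by $16$.
\end{prop}

\begin{proof}
Put $w=w_1$. By Theorem \ref{thm:bound} we may assume that $w\ge4$. We may also assume $\zeta_4\notin K$, since otherwise $N_0=1$. Let $s\in P_1$. As $P_1/J_1$ is a $2$-group, we may replace $s$ and $\mu$ by an odd power. So we assume that the $\lambda_\Phi$ differ by powers of $\zeta_w$. Let $\lambda$ be one of them, and put $c(h)=h\lambda/\lambda\in\langle\zeta_w\rangle$ for $h\in H$.

Let $G_1=\Gal(L/\Q(\zeta_w))$. On $H\cap G_1$ the map $c$ is a homomorphism, independent of the choice of $\lambda$, and $c(hyh^{-1})=h(c(y))$ for $h\in H$. If $y\in H\cap G_1$ fixes a CM-type, then it fixes one containing $id$, and so $c(y)=1$ by (\ref{eq:lambda}).

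Suppose that $c(y)^4\ne1$ for some $y\in H\cap G_1$. Let $\Gamma$ be minimal among the normal subgroups of $G$ which lie in $G_1$ and satisfy $c(\Gamma\cap H)\ne1$. Take $x\in\Gamma\cap H$ with $c(x)\ne1$. Some orbit of $\langle x\rangle$ on $G/H$ is stable under $\iota$. Otherwise $\iota$ would pair off the orbits, and one orbit from each pair would make up a CM-type fixed by $x$. Hence a power of $x$ is conjugate to an element $t=\iota h$ with $h\in H$.

We have $t\in\Gamma\subset G_1$, so $h\zeta_w=\zeta_w^{-1}$. Write $(t,y)=tyt^{-1}y^{-1}$. This commutator equals $(h,y)$, so it lies in $\Gamma\cap H$, and $c((t,y))=c(y)^{-2}$. Repeating this, we get $c((t,(t,y)))=c(y)^4\ne1$. But $(t,(t,y))$ lies in the commutator subgroup of $\Gamma$, which is smaller than $\Gamma$. This contradicts minimality.

Therefore $\gamma=\lambda^4$ lies in the abelian extension $K(\zeta_w)$ of $K$. Take $h\in H$ with $h\zeta_w=\zeta_w^\kappa$, $\kappa\equiv3\bmod4$. Any $x\in H$ multiplies both $\gamma^\kappa$ and $h\gamma$ by $c(x)^{4\kappa}$. So $\gamma^\kappa/h\gamma\in K$, and $(s/\bar s)^{4(\kappa-1)}\in[K^\times]$. With Lemma \ref{lem:minus} this gives $(s/\bar s)^8\in[K^\times]$, and hence $s^{16}\in J_1$.
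\end{proof}

\section{The structure of the quotient}

In this section, $P_b/J_b$ is built from two groups. One comes from the ramification of $K/K_0$, and the other from the linear relations among the CM-types.

Let $B=\{s\in A_K:\bar s=s\}=\bigoplus_pB_p$. On $B$ the half norm is independent of the type, and we denote it by $\nu:B\to A_L$. Put
\[
R_p=\{s\in B_p:\nu(s)\in A_{\Q,p}\}/A_{K_0,p}.
\]
This group is finitely generated, and it is killed by $2$ since $s^2=s\bar s$. By class field theory, $A_\Q/[\Q^\times]N_{K_0/\Q}(A_{K_0})$ is the Galois group of $K_0\cap\Q(\zeta_b)$ over $\Q$. Define
\[
\cR_b=\operatorname{Ker}\Bigl(\nu:\bigoplus_pR_p\longrightarrow\Gal(K_0\cap\Q(\zeta_b)/\Q)\Bigr).
\]
Let $\Delta_b$ consist of the elements of $\cR_b$ represented by some $[\beta]$ with $\beta\in K^\times$ and $\beta/\bar\beta\in W_b$. Such $\beta$ form a cyclic group modulo $K_0^\times$, so $|\Delta_b|\le2$.

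Next, let $Y$ be the kernel of the map $\Z[\cC]\to\Z[G/H]$ given by $\Phi\mapsto\sum_{\varphi\in\Phi}\varphi$. (The image is the character group of the Serre group, which underlies Wei's theorem; see \cite[\S\S4, 14]{Mi}.) We regard $m\in\cT(M)$ as a $G$-homomorphism $\Z[\cC]\to M$, and define
\[
\cE_b=\{u|_Y:u\in\cT(U_L),\ u(Y)\subset W_b\}\big/\{u|_Y:u\in\cT(W_b)\}.
\]
This is a subquotient of the finite group $\operatorname{Hom}_G(Y,W_b)$. Since $U_L=\prod_p U_{L,p}$, its numerator is defined by a separate condition at each prime.

\begin{thm}\label{thm:structure}
For every $K$ and $b$, there is an exact sequence
\[
0\longrightarrow\Delta_b\longrightarrow\cR_b\longrightarrow P_b/J_b\stackrel{\partial}{\longrightarrow}\cE_b\longrightarrow0.
\]
If $b\ge3$, then $\Delta_b=\cE_b=0$, and so $P_b/J_b\cong\cR_b$.
\end{thm}

\begin{proof}
The vanishing for $b\ge3$ follows from $W_b=\{1\}$.

Let $Z\subset\Z[\cC]$ be the subgroup of elements of degree $0$; it contains $Y$. Fix $\Phi_0\ni id$ and put $z=\Phi_0-\Phi_0'$. Its image in $\Z[G/H]$ is $id-\iota$, so $hz-z\in Y$ for $h\in H$. The image of $Z$ is spanned by the $\varphi-\iota\varphi$. Hence $Z$ is generated by $Y$ and the conjugates of $z$.

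\emph{Exactness at $\cR_b$.} An element of $\cR_b$ has a representative $s\in B$ with $\nu(s)=[q]$, $q\in\Q^\times$. Two such representatives differ by an element of $J_b$. The constant family $\mu_\Phi=q$ shows that $s\in P_b$. This defines $\cR_b\to P_b/J_b$. If $s=[\beta]x\in J_b$ as in (\ref{eq:J}), then $[\beta/\bar\beta]=1$, so $s$ represents an element of $\Delta_b$. Conversely $\Delta_b$ maps to zero, because either $\Delta_b=0$ or $J_b=[K^\times]A_{K_0}$.

\emph{Definition of $\partial$.} Let $s\in P_b$, take $\mu$ as in (\ref{eq:P}), and lift $s$ to $\tilde s\in\I_K$. The family $u_\Phi=\mu_\Phi/N_\Phi(\tilde s)$ lies in $\cT(U_L)$, and $u|_Y=\mu|_Y$. By Lemma \ref{lem:roots}(a), $\mu(Y)\subset W_b$, and $\mu$ is unique up to $\cT(W_b)$. Let $\partial s$ be the class of $\mu|_Y$. If $s=[\beta]x$ with $N_{K_0/\Q}(x)=[q]$, we may take $\mu_\Phi=qN_\Phi(\beta)$, which is trivial on $Y$. So $\partial$ vanishes on $J_b$. It vanishes on the image of $\cR_b$, since constant families are trivial on $Y$.

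\emph{Exactness at $P_b/J_b$.} If $\partial s=0$, we may choose $\mu$ trivial on $Y$. Then $\mu(z)$ is fixed by $H$, and $\mu(z)\overline{\mu(z)}=1$. By Hilbert's Theorem 90, $\mu(z)=\beta/\bar\beta$ with $\beta\in K^\times$. Replace $s$ and $\mu_\Phi$ by $s/[\beta]$ and $\mu_\Phi/N_\Phi(\beta)$. Now $\mu(z)=1$, so $s\in B$ and $\mu$ is trivial on $Z$. Thus $\mu_\Phi$ is independent of $\Phi$, and by equivariance it is rational. So $s$ comes from $\cR_b$.

\emph{Surjectivity of $\partial$.} We may assume $b\le2$. Let $u\in\cT(U_L)$ with $u(Y)\subset W_b$. The map $h\mapsto u(hz-z)$ is a cocycle of $H$ with values in $L^\times$. So there is $\lambda\in L^\times$ with $h\lambda=u(hz-z)\lambda$ for all $h\in H$. Then $t=\lambda/u(z)$ lies in $\I_L^H=\I_K$, and $t\bar t=\lambda\bar\lambda$.

Thus $\lambda\bar\lambda$ is a totally positive element of $K_0$ which is a local norm from $K$ at every finite prime. By Hasse's norm theorem it is a norm from $K$. After dividing $\lambda$ by an element of $K^\times$, we have $t\bar t=1$. Hence $t=s/\bar s$ for some $s\in\I_K$.

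Put $m_\Phi=u_\Phi N_\Phi(s)$, so that $m\in\cT(\I_L)$. We have $m|_Y=u|_Y$ and $m(z)=\lambda$, and so $m(Z)\subset L^\times$. The class of $m_\Phi$ in $\I_L/L^\times$ is therefore independent of $\Phi$, and fixed by $G$. Since $H^1(G,L^\times)=0$, it is represented by some $a\in\I_\Q$. As $b\le2$, we may take $a\in U_\Q$. Then $\mu=(m_\Phi/a)$ lies in $\cT(L^\times)$, $[\mu_\Phi]=N_\Phi([s])$, and $\mu|_Y=u|_Y$. So $[s]\in P_b$, and $\partial[s]$ is the class of $u|_Y$.
\end{proof}

The next proposition computes $R_p$, except when $p=2$, $b\equiv2\bmod4$ and $K/K_0$ ramifies above $2$. In that case $R_2$ is the finite group given by its definition.

\begin{prop}\label{prop:local}
Let $T_p$ be the set of the primes of $K$ above $p$ that are ramified over $K_0$, and let $f_\fp$ be the residue degree of $\fp$ over $\Q$.
\begin{enumerate}[(a)]
\item If $p\nmid b$, then $R_p\cong\{(n_\fp)\in\F_2^{T_p}:\sum n_\fp f_\fp=0\}$. For integers $n_\fp$ with $\sum n_\fp f_\fp=2k$, we have $\nu(\prod\fp^{n_\fp})=(p)^k$.
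\item If $p\mid b$, and $p$ is odd or $T_p$ is empty, then $R_p=0$.
\item If $4\mid b$, then $v\mapsto[1+bv/2]$ induces an isomorphism
\[
\Bigl\{v\in\cO_{K,2}:\bar v=-v,\ \sum_{\varphi\in\Phi}\varphi(v)\in\Z_2+2\cO_{L,2}\Bigr\}\Big/(1-\iota)\cO_{K,2}\ \cong\ R_2,
\]
where $\Phi$ is any CM-type.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Here $A_{E,p}$ is the group of ideals supported above $p$, and $T_p$ is an $\F_2$-basis of $B_p/A_{K_0,p}$. We have $\nu(s)^2=N_{K/\Q}(s)$, and $A_{L,p}$ is torsion-free. So $\nu(s)\in A_{\Q,p}$ exactly when $N_{K/\Q}(s)$ is an even power of $p$.

For (b) and (c), let $s\in(K\otimes\Q_p)^\times$ represent an element of $B_p$, and put $u=s/\bar s\in U_{K,p}$.

(b) There is $\theta\in\cO_{K,p}$ with $\theta+\bar\theta=1$. Then $y=1+\theta(u-1)$ lies in $U_{K,p}$, and $y/\bar y=u$. So $s/y$ is fixed by $\iota$, and $[s]\in A_{K_0,p}$.

(c) Define $v$ by $bv/2=(u-1)/(u+1)$. Then $v\in\cO_{K,2}$, $\bar v=-v$, and $s/(1+bv/2)$ is fixed by $\iota$. Since $b$ divides $(b/2)^2$, the map $v\mapsto[1+bv/2]$ is a homomorphism from $\{v\in\cO_{K,2}:\bar v=-v\}$ onto $B_2/A_{K_0,2}$. Its kernel consists of the $v$ that lie in $\cO_{K_0,2}+2\cO_{K,2}$. If $v=x+2y$ is such an element, then $v=(v-\bar v)/2=y-\bar y$. Conversely, $y-\bar y=-(y+\bar y)+2y$. Finally,
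\[
N_\Phi(1+bv/2)\equiv1+\frac b2\sum_{\varphi\in\Phi}\varphi(v)\pmod b,
\]
which gives the stated condition.
\end{proof}

\begin{exam}
Let $b\ge3$. If no finite prime ramifies in $K/K_0$, then $P_b=J_b$. The same holds if $K=\Q(\zeta_{p^n})$ with $p$ odd, since the only ramified prime has residue degree $1$. So $P_b=J_b$ for every cyclotomic field whose conductor is not a power of $2$.
\end{exam}

\begin{exam}\label{ex:rank}
Let $b\ge3$, and let $K_0$ be any totally real field of degree $N\ge2$. Take distinct primes $p_1,\dots,p_t$ which do not divide $2b$ and split completely in $K_0$. Put $K=K_0(\sqrt{-p_1\cdots p_t})$; then $N_0=1$. Each $R_{p_i}$ has rank $N-1$ and lies in $\cR_b$. So $P_b/J_b$ has exponent $2$ and rank at least $t(N-1)$.
\end{exam}

\begin{cor}
Let $b'$ be a common multiple of $2b$, of $4$, and of the primes $p$ with $T_p\ne\emptyset$. Then the subfield of $K_{(b)}$ fixed by $J_b$ lies between $\cM_{K,b}$ and $\cM_{K,b'}$.
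\end{cor}

\begin{proof}
At level $b'$ we have $R_p=0$ for all odd $p$. Modulo $J_{b'}$, an element of $P_{b'}$ therefore has the form $s=x[1+b'v/2]$ with $x\in A_{K_0}$, $v\in\cO_{K,2}$ and $\nu(s)\in[\Q^\times]$. The second factor becomes trivial at level $b$. So $P_{b'}$ maps into $J_b$.
\end{proof}

Wei's theorem is the limit of this corollary over all $b$.

\section{CM-fields for which the bound is attained}

In this section, we show that Theorem \ref{thm:bound}(i) cannot be improved.

\begin{thm}\label{thm:sharp}
For every $b\ge2$, there is a CM-field for which $P_b/J_b$ has exponent $2w_b$. For every power $w\ge2$ of $2$, there is a CM-field with $w_1=w$ for which $P_1/J_1$ has exponent $2w$.
\end{thm}

Example \ref{ex:rank} settles the case $b\ge3$. For $b\le2$ we use the classical fact that cocycles with values in roots of unity give ideals which become principal in a CM-extension. The point is to find a field in which all the half norms of such an ideal are principal. Four lemmas are needed. The first is a variant of a standard construction (cf.\ \cite{Ya}).

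\begin{lem}\label{lem:Sm}
Let $m\ge4$ be even, and let $p\ne2,7$ be a prime. There is a totally real Galois extension $\Omega/\Q$ with group $S_m$ such that:
\begin{enumerate}[(a)]
\item $2$ and $7$ split completely;
\item the completions above $p$ are $\Q_p(\sqrt p)$, and each decomposition group above $p$ is generated by an involution without fixed points;
\item every other inertia group is trivial or generated by a transposition.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ consist of $7$, $p$, the primes up to $m$, and three further primes. For $\ell\in S$, choose a monic separable $f_\ell\in\Z_\ell[X]$ of degree $m$ as follows. Put $f_p=\prod_{i=1}^{m/2}(X^2-i^2p)$. At the three further primes, take separable reductions with factors of degrees $(m)$, $(m-1,1)$ and $(2,1,\dots,1)$. At the remaining primes, put $f_\ell=\prod_{i=1}^m(X-i)$.

By Krasner's lemma, there is a residue class of monic integral polynomials of degree $m$ whose members define the same $\Q_\ell$-algebra as $f_\ell$ for all $\ell\in S$. Its modulus $n$ may be taken to have $S$ as its set of prime factors. The Galois group of any member is transitive and contains an $(m-1)$-cycle and a transposition, so it is $S_m$. Moreover (a) and (b) hold for its splitting field.

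Call $g$ a Morse polynomial if its values at the $m-1$ roots of $g'$, counted with multiplicity, are distinct. The monic real Morse polynomials with $m$ distinct real roots form a non-empty open set. This set is stable under $g\mapsto T^mg(X/T)$ for $T>0$, so it contains arbitrarily large boxes. Hence it contains a member $g$ of our residue class.

Let $n'$ be the product of $n$ and the finitely many primes $\ell\notin S$ modulo which $g$ is not Morse. These $\ell$ exceed $m$, so there is $c_0\equiv0\bmod n$ such that $g+c_0$ is separable modulo each of them. Take a large $T\equiv1\bmod n'$, and $0\le c<n'T$ with $c\equiv c_0\bmod n'$ and $c\equiv1\bmod T$. Put
\[
f=T^mg(X/T)+c.
\]
Then $f\equiv g+c_0\bmod n'$, so $f$ lies in our residue class. It has $m$ real roots, since $c/T^m$ is small.

Let $\ell\notin S$. If $\ell\mid n'$, then $f$ is separable modulo $\ell$. The same holds if $\ell\mid T$, since then $f\equiv X^m+1$. Otherwise $f$ is Morse modulo $\ell$, so it has at least $m-2$ simple roots there. In every case the inertia group fixes at least $m-2$ roots of $f$. So the splitting field of $f$ satisfies (c).
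\end{proof}

Fix a power $w\ge2$ of $2$, and put $\zeta=\zeta_w$. Let $k=\Q(\zeta)$ if $w\ge4$, and $k=\Q(\sqrt{-7})$ if $w=2$. Let $D$ be the dihedral group of the maps $x\mapsto\epsilon x+j$ of $\Z/2w\Z$, where $\epsilon=\pm1$. Put $D_1=D\times\Z/2w\Z$. For $a\in D_1$, let $\epsilon(a)$ and $j(a)$ be the coefficients of its first component. Embed $D_1$ in $S_m$, $m=|D_1|$, by the regular representation. Its non-trivial elements have no fixed points. Hence it contains no transposition, and all its involutions are conjugate in $S_m$.

Take a prime $p\equiv1\bmod14w$; it splits completely in $k$. Take $\Omega$ as in Lemma \ref{lem:Sm}, and put $L=k\Omega$. Since $2$ or $7$ is totally ramified in $k$, we have $k\cap\Omega=\Q$. So $L$ is a CM-field with Galois group $G=\Gal(k/\Q)\times S_m$, and $\iota$ lies in the first factor. The ramification index of $2$ in $L$ is $w/2$, so $\zeta_{2w}\notin L$.

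For $a\in D_1$, put $\tilde a=a$ if $\epsilon(a)=1$, and $\tilde a=\iota a$ if $\epsilon(a)=-1$. Define
\[
H=\{\tilde a:a\in D\},\qquad H_1=\{\tilde a:a\in D_1\},\qquad K=L^H,\qquad K_1=L^{H_1}.
\]
As $\iota\notin H_1$, both $K_1$ and $K$ are CM-fields, and $[K:K_1]=2w$.

\begin{lem}\label{lem:free}
For every CM-type $\Phi$ of $K$, the stabilizer of $\Phi$ in $G$ acts freely on $G/H$. The Galois closure of $K$ is $L$, so that $w_1=w$. The only roots of unity in $K$ are $\pm1$.
\end{lem}

\begin{proof}
Let $\tilde a\in H$ be an involution. The maps $x\mapsto x+w$ and $x\mapsto-x$ are involutions in $D$ with opposite values of $\epsilon$. So there is an involution $a'\in D$ with $\epsilon(a')=-\epsilon(a)$. Write $a=ga'g^{-1}$ with $g\in S_m$. Then $\tilde a=\iota g\tilde a'g^{-1}$, so $\tilde a$ exchanges $gH$ and $\iota gH$. Therefore $\tilde a$ fixes no CM-type. Since $H$ is a $2$-group, no non-trivial element of $H$ fixes a CM-type. The first assertion follows by conjugation.

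An element acting trivially on $G/H$ fixes every CM-type, so it is $1$. This gives the second assertion. If $K$ contained an imaginary cyclotomic field, then $H$ would fix the CM-types induced from that field. This gives the third.
\end{proof}

\begin{lem}\label{lem:ideal}
There are $\lambda\in L^\times$ and an ideal $\fa$ of $K_1$ such that
\[
\lambda\bar\lambda=1,\qquad\tilde a\lambda=\zeta^{j(a)}\lambda\quad(a\in D_1),\qquad\lambda\cO_L=(\fa/\bar\fa)\cO_L.
\]
\end{lem}

\begin{proof}
We have $j(aa')=j(a)+\epsilon(a)j(a')$ and $\tilde a\zeta=\zeta^{\epsilon(a)}$. So $\tilde a\mapsto\zeta^{j(a)}$ is a cocycle of $H_1$, and there is $\lambda_0\in L^\times$ with $\tilde a\lambda_0=\zeta^{j(a)}\lambda_0$.

The ideal $(\lambda_0)$ is fixed by $H_1$. We show that it comes from an ideal $\fb$ of $K_1$. The decomposition groups above $2$ and $7$ lie in $\Gal(k/\Q)$, which meets $H_1$ trivially. By Lemma \ref{lem:Sm}(c), $L/K_1$ can therefore ramify only above $p$. At such a ramified prime $\fP$, the inertia group is generated by an involution $a\in D_1$ with $\epsilon(a)=1$. Then $w\mid j(a)$, so the inertia group fixes $\lambda_0$. Hence the valuation of $\lambda_0$ at $\fP$ is even, as required.

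Let $F$ be the maximal real subfield of $K_1$, so that $\Gal(L/F)=\langle\iota\rangle\times D_1$. The element $x=\lambda_0\bar\lambda_0$ of $F$ is totally positive, and $(x)=\fb\bar\fb$. So $x$ is a local norm from $K_1$ at the infinite places and at the primes unramified in $K_1/F$.

Let $\fP$ be a prime of $L$ above a prime ramified in $K_1/F$. Then $\fP$ divides $14p$. Its decomposition group over $F$ has order $2$. It is generated by an element $\iota\tilde a$, where $a=1$ if $\fP\mid14$. So $L_\fP$ is the completion of $K_1$, and the local norm of $\lambda_0$ is $\zeta^{-j(a)}x$. Since $\zeta$ is a square in $\Q_p$, we see that $x$ is a local norm in every case.

By Hasse's norm theorem, $x=\beta\bar\beta$ with $\beta\in K_1$. Put $\lambda=\lambda_0/\beta$, and let $\fa$ be the numerator of the ideal $\beta^{-1}\fb$. As $\lambda\bar\lambda=1$, its denominator is $\bar\fa$.
\end{proof}

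\begin{lem}\label{lem:inP}
The ideal $\fa\cO_K$ lies in $P_1$.
\end{lem}

\begin{proof}
Let $\Phi\subset G/H$ be a CM-type, and let $\pi:G/H\to G/H_1$ be the projection. For $\sigma\in G/H_1$, put $m_\sigma=|\Phi\cap\pi^{-1}(\sigma)|$; then $m_\sigma+m_{\iota\sigma}=2w$. Let $\Sigma=\{\sigma:m_\sigma>w\}$, and let $q$ be the absolute norm of the ideal $\fa$ of $K_1$. As ideals of $L$,
\[
N_\Phi(\fa\cO_K)=\prod_{\sigma\in G/H_1}\sigma(\fa)^{m_\sigma}=(q)^w\prod_{\sigma\in\Sigma}\sigma(\fa/\bar\fa)^{m_\sigma-w}.
\]

The group $H^*(\Phi)$ preserves $\Sigma$. By Lemma \ref{lem:free}, it acts freely on $\Phi\cap\pi^{-1}(\Sigma)$. Hence this set of cosets has a system of representatives $V\subset G$ with $H^*(\Phi)V=V$. Since $\lambda^w\in K_1$, we can define
\[
\mu=q^w\prod_{g\in V}g(\lambda)\prod_{\sigma\in\Sigma}\sigma(\lambda^w)^{-1}.
\]
Both products are fixed by $H^*(\Phi)$, so $\mu\in K^*(\Phi)$. By Lemma \ref{lem:ideal}, $\mu$ generates $N_\Phi(\fa\cO_K)$, and $\mu\bar\mu=q^{2w}\in\Q$.
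\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
First let $b=1$. By Theorem \ref{thm:bound} and Lemmas \ref{lem:free} and \ref{lem:inP}, it is enough to show $\fa^w\cO_K\notin J_1$. Suppose that $\fa^w\cO_K=\beta\mathfrak c\cO_K$, with $\beta\in K^\times$ and an ideal $\mathfrak c$ of $K_0$. Then $\xi=\lambda^w\bar\beta/\beta$ is a unit of $K$ with $\xi\bar\xi=1$. So $\xi=\pm1$ by Lemma \ref{lem:free}.

For $j=0,1$, let $a_j\in D$ be the involution $x\mapsto-x+j$. By Lemma \ref{lem:Sm}(b), there is a prime $\fP_j$ of $L$ above $p$ whose inertia group is generated by $a_j=\iota\tilde a_j$. This element acts on $K$ as the complex conjugation. So $\mathfrak c$ has even valuation at $\fP_j$, and since $w$ is even, so has $\beta$. Thus $\beta$ is a power of $p$ times a unit at $\fP_j$, and
\[
\bar\beta/\beta=a_j(\beta)/\beta\equiv1\pmod{\fP_j}.
\]
On the other hand, $a_j\lambda=\zeta^{-j}\lambda^{-1}$. Hence $\lambda$ is a unit at $\fP_j$, and $\lambda^2\equiv\zeta^{-j}\bmod\fP_j$. It follows that
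\[
\xi\equiv\lambda^w\equiv\zeta^{-jw/2}=(-1)^j\pmod{\fP_j}.
\]
As $p$ is odd, this gives both $\xi=1$ and $\xi=-1$, a contradiction.

For $b=2$, take the field constructed with $w=2$. The prime $2$ splits completely in $L=\Q(\sqrt{-7})\Omega$. So for every $E\subset L$, the group $U_E$ is the same for $b=1$ and $b=2$. Hence $P_2/J_2=P_1/J_1$, which has exponent $4$.
\end{proof}

\section{The kernel of the half norm maps without polarizations}

In this section, we show that the bounds $2^{N_0-1}$ and $2^{N_0}$ of Theorem \ref{thm:bound} are attained. For $N_0=1$, the second is attained by Example \ref{ex:rank}. Cyclic CM-fields of degree $2^r$ exist for every $r$: take the subfield of that degree in $\Q(\zeta_\ell)$, for a prime $\ell\equiv1+2^r\bmod2^{r+1}$.

\begin{thm}\label{thm:sharpQ}
\begin{enumerate}[(i)]
\item For every CM-field $K$, there are infinitely many $b$ for which $H(b)/J_b$ has exponent $2^{N_0-1}$.
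\item If $K/\Q$ is cyclic of degree $2^r\ge4$, then $N_0=r$, and there are infinitely many $b$ for which $Q_b/J_b$ has exponent $2^{N_0}$.
\end{enumerate}
\end{thm}

The proof rests on a lemma about the reduction of units.

\begin{lem}\label{lem:units}
Let $n$ be a power of $2$. Infinitely many primes $p>3$ split completely in $L(\zeta_n)$ and have the following property. If $E\subset L$ is real, and $x\in(\cO_E/p)^\times$ satisfies $x^n=1$ and $N_{E/\Q}(x)=1$, then $x$ is the residue of a unit of $E$ congruent to $1$ modulo $3$.
\end{lem}

\begin{proof}
Let $L_0$ be the maximal real subfield of $L$, with Galois group $\Gamma$ of order $d$. If $p$ splits completely, then any such $x$ is the norm of an element of $(\cO_{L_0}/p)^\times$ with the same two properties. So we may assume $E=L_0$, and also $d>1$.

By Minkowski's theorem, there is a unit $\eta\in L_0$ whose conjugates $g\eta$, $1\ne g\in\Gamma$, are multiplicatively independent. After passing to a power, $\eta\equiv1\bmod3$ and $\eta$ has norm $1$. Let $L_k$ be obtained from $L(\zeta_{2^k})$ by adjoining the $2^k$-th roots of these conjugates. It is Galois over $\Q$. By Kummer theory, $\Gal(L_k/L(\zeta_{2^k}))$ is a subgroup of $\langle\zeta_{2^k}\rangle^{d-1}$. For multiplicatively independent elements of a number field, the index of this subgroup divides a constant independent of $k$ \cite[Theorem 3.1]{PS}.

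Fix a root of unity $\xi$ of $2$-power order such that $\xi^d$ has order at least $n$. For large $k$, some $\tau\in\Gal(L_k/L(\zeta_{2^k}))$ therefore multiplies every $(g\eta)^{1/2^k}$, $g\ne1$, by $\xi$. By Chebotarev's theorem, there are infinitely many $p>3$ lying below a prime $\fP$ with Frobenius $\tau$. They split completely in $L(\zeta_{2^k})$. The unit $\eta_1=\eta^{(p-1)/2^k}$ satisfies
\[
g\eta_1\equiv\xi\quad(g\ne1),\qquad\eta_1\equiv\xi^{1-d}\pmod\fP.
\]

Identify $\cO_{L_0}/p$ with $\F_p^\Gamma$ by $x\mapsto(gx\bmod\fP)_g$. For $h\ne1$, the unit $h\eta_1/\eta_1$ has coordinate $\xi^d$ at $1$, $\xi^{-d}$ at $h^{-1}$, and $1$ elsewhere. These vectors generate all the vectors with entries in $\langle\xi^d\rangle$ and product $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharpQ}]
Take $p$ as in Lemma \ref{lem:units} with $n=2^{N_0}$, and put $b=3p$. Then $(\cO_E/p)^\times$ is a subgroup of $A_E$. For a unit $\eta\equiv1\bmod3$, the class $[\eta]$ is its residue modulo $p$. We have $\F_p^\times\cap[\Q^\times]=\{1\}$, since $-1\not\equiv1\bmod3$. So by Lemma \ref{lem:roots}(c), an element of $(\cO_{K_0}/p)^\times$ lies in $J_b$ only if its norm is $1$. By Theorem \ref{thm:bound}, it is enough to find elements of the stated orders.

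(i) Take $x\in(\cO_{K_0}/p)^\times$ whose norm $a\in\F_p^\times$ has order $2^{N_0-1}$. For every $\Phi$ we have $N_\Phi(x)=a$. As an element of $(\cO_{K_0^*(\Phi)}/p)^\times$, $a$ has norm $a^{n_\Phi/2}=1$. By Lemma \ref{lem:units}, $x\in H(b)$. Its order modulo $J_b$ is the order of $a$.

(ii) Every non-trivial subgroup of $G$ contains $\iota$. So all the reflex fields equal $K$, and $2^{N_0}=2N=2^r$. Let $g$ generate $G$, and let $\fp$ be a prime of $K$ above $p$. Give $s\in\cO_K/p$ the coordinates $s_i=g^is\bmod\fp$, for $i\in\Z/2N\Z$. Take $\omega\in\F_p^\times$ of order $2N$, and define $s$ by
\[
s_0=\omega,\qquad s_N=-\omega,\qquad s_{N+1}=-1,\qquad s_i=1\ \text{ otherwise}.
\]

For a CM-type $\Phi$, put $e(i)=1$ if $g^i\in\Phi$ and $e(i)=-1$ otherwise. Then $e(i+N)=-e(i)$. The $i$-th coordinate of $N_\Phi(s)$ is $\omega\,e(-i)e(1-i)$. This has period $N$ in $i$, so $N_\Phi(s)\in(\cO_{K_0}/p)^\times$. Its order divides $2N$, and its norm is
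\[
\omega^N\prod_{i=0}^{N-1}e(-i)e(1-i)=\omega^Ne(1)e(1-N)=1.
\]
By Lemma \ref{lem:units}, $s\in Q_b$. On the other hand, $s^N$ lies in $(\cO_{K_0}/p)^\times$ and has norm $\omega^N=-1$. So $s^N\notin J_b$, and $s$ has order $2N=2^{N_0}$ modulo $J_b$.
\end{proof}

\begin{rmk}
For the levels in this proof, $P_b/J_b$ is killed by $2$. Hence $P_b\ne Q_b$ in case (ii), and in case (i) whenever $N_0\ge3$. So the absolute bound of Theorem \ref{thm:bound}(i) for $b\ge3$ depends on keeping the polarizations.
\end{rmk}

\end{document}
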